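# Convergence of the Magnetic Ginzburg–Landau Flow to Mean Curvature Flow in Codimension Two with 90°-Contact Angle for Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gradient flow of the magnetic Ginzburg–Landau (abelian Higgs) energy with natural boundary conditions on a compact Riemannian manifold of dimension $N\ge3$. The core size $\varepsilon$ tends to zero while the coupling constant $\lambda$ stays fixed. Given a smooth mean curvature flow of codimension two that meets the boundary orthogonally, we prove that well-prepared solutions follow it on its whole time interval, with an asymptotic expansion to any order. This holds for all $\lambda>0$ for vortices of degree one, and for all degrees if $\lambda<1$. Previous convergence results required the self-dual value $\lambda=1$ and a manifold without boundary. The proof adapts Moser's treatment of boundary contact for the Allen–Cahn equation: a contact layer determines the boundary condition for the displacement of the vortex set, and a spectral estimate controls the error.

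## 1 Introduction

We first set up the equations. Let $(\Omega,g)$ be a compact, connected, oriented Riemannian manifold of dimension $N\geq3$ with smooth, possibly empty boundary and outer unit normal $\nu$. The main example is the closure of a bounded smooth domain in $\mathbb R^3$. Let $L$ be a Hermitian line bundle over $\Omega\times[0,T]$, with real inner product $\langle\cdot,\cdot\rangle$.

A *field* $w=(u,A,\Phi)$ consists of a section $u$ of $L$ and a unitary connection, written locally as $\nabla=d-iA$, $D_t=\partial_t-i\Phi$. The operators $d,d^*,\nabla$ act on the space variables. We set $F=dA$ and $E=\partial_tA-d\Phi$. For $\lambda,\varepsilon>0$ we consider

$$D_tu+\nabla^*\nabla u=\frac{\lambda}{2\varepsilon^2}(1-|u|^2)u\qquad\text{in }\Omega\times(0,T),\tag{GL1}$$

$$E+d^*F=\frac1{\varepsilon^2}\langle iu,\nabla u\rangle\qquad\text{in }\Omega\times(0,T),\tag{GL2}$$

$$\nabla_\nu u=0,\qquad \iota_\nu F=0\qquad\text{on }\partial\Omega\times(0,T).\tag{GL3}$$

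In the gauge $\Phi=0$ this is the gradient flow, for the metric $\int|\dot u|^2+\varepsilon^2|\dot A|^2$, of the energy with density

$$e_\varepsilon=\frac12|\nabla u|^2+\frac{\varepsilon^2}2|F|^2+\frac{\lambda}{8\varepsilon^2}(1-|u|^2)^2 .$$

The system is also called the Gor'kov–Éliashberg or time-dependent Ginzburg–Landau system. After rescaling it models a superconductor of size $1/\varepsilon$, which is of type I for $\lambda<1$ and of type II for $\lambda>1$. The energy concentrates in tubes of width $\varepsilon$ around the zero set of $u$. One expects these tubes to move by mean curvature and to end on $\partial\Omega$ at a right angle.

*Formal and Rigorous Results.* Curvature-driven motion of vortex lines was derived formally for large $\lambda$ by Chapman and Richardson [7]. Without magnetic field, convergence to mean curvature flow is due to Lin [18], Jerrard and Soner [16], and Bethuel, Orlandi and Smets [5]. With magnetic field and fixed $\lambda$, the planar flow is studied in [10, 15, 23].

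In dimension $N\ge3$ the closest result is that of Parise, Pigati and Stern [20], which builds on [21]. For $\lambda=1$ and closed manifolds they obtain subsequential convergence to an integral Brakke flow for all times. Their argument uses a pointwise comparison of $\varepsilon|F|$ with $(1-|u|^2)/(2\varepsilon)$ that is tied to self-duality. Stationary solutions near minimal submanifolds of closed manifolds were constructed by Brendle [6] and by Badran and del Pino [3]. For the hyperbolic model see [9], and for nearly parallel filaments at $\lambda=1$ see [13].

As far as we know, convergence of the flow for fixed $\lambda\ne1$ has remained open in every dimension $N\geq3$. We also know of no result, for any $\lambda$, in which the moving vortex set reaches the boundary. We settle both questions for well-prepared data, as long as the limit flow is smooth.

*The Method of de Mottoni and Schatzman with Boundary Contact.* The method of [11], see also [8], has two steps: the construction of an approximate solution, and a spectral estimate for the linearization at it. Abels and Moser [1] and Moser [19] extended it to Allen–Cahn interfaces that touch the boundary. We take three ideas from [19]:

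- coordinates that are orthogonal along the limit flow and in which $\partial\Omega$ is a coordinate face;
- a contact layer on a half-space, whose solvability condition is the boundary condition for the height functions;
- the splitting of a perturbation into tangential modulations of the zero modes and a remainder, which goes back to [2].

In our setting the linearization has an infinite-dimensional kernel because of gauge invariance. We remove it with the gauge fixing of [22, 14]. The two remaining zero modes lead to a parabolic system for the height functions. In the spectral estimate we do not correct the zero modes near the boundary, as is done in [19]. A parity argument and a trace inequality suffice.

**Remark 1.1 (Limit Problem).** Let $\Sigma\neq\emptyset$ be a compact $(N-2)$-manifold with possibly empty boundary, and let $X:\Sigma\times[0,T]\to\Omega$ be a smooth family of embeddings with oriented normal bundle. For $\Gamma_t:=X(\Sigma,t)$ we assume that $\Gamma_t\cap\partial\Omega=\partial\Gamma_t$, that $\nu$ is tangent to $\Gamma_t$ along $\partial\Gamma_t$, and that

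$$(\partial_tX)^\perp=\vec H_{\Gamma_t}.\tag{MCF}$$

We write $\Gamma$ and $\partial\Gamma$ for the corresponding subsets of $\Omega\times[0,T]$.

*Structure of the paper.* Section 2 fixes the gauge and Section 3 introduces the coordinates. The model problems are solved in Section 4 and used for the expansion in Section 5. Section 6 contains the spectral estimate, and Section 7 completes the proof.

### 1.1 Main Result

Let $f$ be the modulus profile and $\mathsf e$ the energy of the planar vortex of degree $n$, see Theorem 4.1. For a section $v=(\phi,a)$ of $L\oplus T^*\Omega$ let $\|v\|$ be its $L^2(\Omega)$-norm and $\|v\|_{k,\varepsilon}:=\sum_{i\le k}\varepsilon^i\sup_\Omega|\nabla^iv|$. Here $\nabla$ is formed with the Levi-Civita connection and the connection of the field $w^A_\varepsilon$ below.

**Theorem 1.2 (Convergence of (GL) to (MCF) with 90°-Contact Angle).** *Let $\Gamma$ be as in Remark 1.1. Let $\lambda>0$ and $n\in\mathbb N$, and assume that $n=1$ or $\lambda<1$. Let $M\in\mathbb N$, $M\ge3$.*

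*Then there are a bundle $L$, whose first Chern class at time $t$ is Poincaré dual to $n[\Gamma_t]$, constants $\varepsilon_0,c,C>0$ and smooth fields $w^A_\varepsilon=(u^A,A^A,\Phi^A)$ satisfying (GL3), such that the following holds for $\varepsilon\in(0,\varepsilon_0]$.*

*Let $(u_0,A_0)$ be $C^2$ and satisfy (GL3). Set $v_0=(\phi_0,a_0):=(u_0-u^A,\varepsilon(A_0-A^A))|_{t=0}$ and assume*

$$a_0(\nu)=0\ \text{ on }\partial\Omega,\qquad \mathsf d:=\|v_0\|_{2,\varepsilon}+\varepsilon^{-N/2}\|v_0\|\le c\varepsilon^2.\tag{1.1}$$

1. *There is a solution of (GL1)–(GL3) on $[0,T]$, smooth for $t>0$, with initial value $(u_0,A_0)$, such that $v:=(u-u^A,\varepsilon(A-A^A))$ satisfies*
$$\sup_{t\in[0,T]}\Big(\|v(t)\|_{1,\varepsilon}+\varepsilon^{-N/2}\|v(t)\|\Big)\le C(\mathsf d+\varepsilon^M).\tag{1.2}$$
*Every solution with this initial value that is smooth up to $t=0$ is gauge equivalent to it.*

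2. *For all $t\in[0,T]$ we have $\big||u|-f(\operatorname{dist}(\cdot,\Gamma_t)/\varepsilon)\big|\le C\varepsilon$ on $\Omega$. The Hausdorff distance between $\{u(\cdot,t)=0\}$ and $\Gamma_t$ is at most $C\varepsilon^{1+1/n}$. For all $C^1$-functions $\varphi$ and all $(N-2)$-forms $\psi$ of class $C^1$,*
$$\Big|\int_\Omega\varphi\,e_\varepsilon-\mathsf e\int_{\Gamma_t}\varphi\,d\mathcal H^{N-2}\Big|\le C\varepsilon\|\varphi\|_{C^1},\qquad\Big|\int_\Omega F\wedge\psi-2\pi n\int_{\Gamma_t}\psi\Big|\le C\varepsilon\|\psi\|_{C^1}.\tag{1.3}$$

**Remark 1.3.**

1. *Initial data.* The value $w^A_\varepsilon|_{t=0}$ is admissible. The condition $a_0(\nu)=0$ is a normalization of the gauge. If $[\Gamma_0]=0$ in $H_{N-2}(\Omega,\partial\Omega;\mathbb Z)$, for instance if $\Omega$ is a ball, then $L$ is trivial and $u,A,\Phi$ are ordinary functions and forms.
2. *The condition on $(\lambda,n)$.* For $n\ge2$ the symmetric vortex is unstable if $\lambda>1$, and it has additional zero modes if $\lambda=1$, see [14]. So the theorem covers exactly the symmetric vortices that are strictly stable modulo symmetries. Negative degrees are obtained by reversing the orientation of $\Gamma$.
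3. *Comparison with [20].* For $\lambda=1$, $n=1$ and $\partial\Omega=\emptyset$ we obtain the profile and convergence rates in addition to the limit. Unlike [20], we do not treat general initial data or go past singularities of $\Gamma$. The conductivity in (GL2) is normalized as in [15, 20].

## 2 Notation and Gauge Fixing

The indices $j,l$ run over $\{1,2\}$ and $\alpha,\beta$ over $\{1,\dots,N-2\}$, and repeated indices are summed. We write $\langle x\rangle=(1+|x|^2)^{1/2}$. The symbol $\mathscr S$ denotes Schwartz spaces, and $\eta$ is a smooth cutoff that equals $1$ on the unit ball and vanishes outside the ball of radius $2$. Constants do not depend on $\varepsilon$ or $t$.

The scaled residuals of a field $w$ are

$$\mathcal R(w):=\Big(\varepsilon^2(D_t+\nabla^*\nabla)u-\tfrac\lambda2(1-|u|^2)u,\ \ \varepsilon^3(E+d^*F)-\varepsilon\langle iu,\nabla u\rangle\Big),$$

$$\mathcal R_\partial(w):=\big(\varepsilon\nabla_\nu u,\ \varepsilon^2\iota_\nu F\big)\big|_{\partial\Omega}.$$

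For $v=(\phi,a)$ we define a perturbed field whose time component fixes the gauge:

$$w\oplus v:=\big(u+\phi,\ A+\varepsilon^{-1}a,\ \Phi-\varepsilon^{-2}\mathsf g\big),\qquad \mathsf g:=\varepsilon d^*a+\langle iu,\phi\rangle .$$

For an $L$-valued one-form $p$ we introduce the symmetric endomorphism

$$\mathsf W(u,p)v:=\Big(\lambda\langle u,\phi\rangle u+\langle iu,\phi\rangle iu-\tfrac\lambda2(1-|u|^2)\phi+2i\,a\cdot p,\ \ |u|^2a+2\langle ip,\phi\rangle\Big).$$

**Lemma 2.1.** *With $\nabla$ and $D_t$ taken from $w$ and $D_tv:=(D_t\phi,\partial_ta)$,*

$$\mathcal R(w\oplus v)=\mathcal R(w)+\varepsilon^2D_tv+\mathcal L_wv+\mathcal N_w(v),\tag{2.1}$$

$$\mathcal R_\partial(w\oplus v)=\mathcal R_\partial(w)+\big(\varepsilon\nabla_\nu\phi-ia(\nu)(u+\phi),\ \varepsilon\,\iota_\nu da\big),\tag{2.2}$$

*where $\mathcal L_wv=\varepsilon^2\big(\nabla^*\nabla\phi,(d^*d+dd^*)a\big)+\mathsf W(u,\varepsilon\nabla u)v$, and the two components of $\mathcal N_w(v)$ are*

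$$\big(\lambda\langle u,\phi\rangle+i\langle iu,\phi\rangle\big)\phi+2i\varepsilon\,a\cdot\nabla\phi+\big(|a|^2+\tfrac\lambda2|\phi|^2\big)(u+\phi)$$

*and $\big(2\langle u,\phi\rangle+|\phi|^2\big)a-\varepsilon\langle i\phi,\nabla\phi\rangle$.*

*Proof.* For $\nabla'=\nabla-ia/\varepsilon$ and $u'=u+\phi$ we have

$$\varepsilon^2\nabla'^*\nabla'u'=\varepsilon^2\nabla^*\nabla u'+2i\varepsilon\,a\cdot\nabla u'-i\varepsilon(d^*a)u'+|a|^2u',$$

$$\varepsilon\langle iu',\nabla'u'\rangle=\varepsilon\langle iu',\nabla u'\rangle-|u'|^2a .$$

The change of $\Phi$ adds $(i\mathsf gu',\varepsilon\,d\mathsf g)$ to $\mathcal R$. This cancels the term with $d^*a$ in the first component and the term $\varepsilon\langle iu,\nabla\phi\rangle$ in the second. Sorting the remaining terms by degree in $v$ gives (2.1). Formula (2.2) is immediate. ∎

## 3 Curvilinear Coordinates

### 3.1 Normal Coordinates and Adapted Charts

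Extend $(\Omega,g)$ across its boundary. Extend $X$ to a slightly larger manifold $\tilde\Sigma$ whose added part is mapped outside $\Omega$. Every $(x,t)\in\Omega\times[0,T]$ near $\Gamma$ has a unique representation $x=\exp_{X(\tilde s,t)}y$ with $\tilde s\in\tilde\Sigma$ and a short normal vector $y$. We set $\pi(x,t):=(\tilde s,t)$.

The oriented normal bundle over $\tilde\Sigma\times[0,T]$ is a Hermitian line bundle with the normal connection. Let $(L_1,D)$ be its pull-back by $\pi$. Then $y$ is a section of $L_1$ that vanishes transversally on $\Gamma$.

Outside a tube around $\Gamma$ we glue $L_1$ to the trivial bundle by means of $y/|y|$. We extend $D$ and $y$ to $\Omega\times[0,T]$, without changing them near $\Gamma$, so that $y\ne0$ off $\Gamma$. Finally we set $L:=L_1^{\otimes n}$. This bundle has the Chern class stated in Theorem 1.2.

In a local unit frame $e$ of $L_1$ we write a section as $z=z^1+iz^2$, and its spatial covariant derivative as $Dz=Dz^1+iDz^2$. We set $\Delta z:=\operatorname{tr}\nabla Dz$. Let $b$ be a smooth function, positive in the interior of $\Omega$, that equals $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$.

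**Lemma 3.1.**

1. *On $\Gamma$, $Dy$ is the orthogonal projection onto the normal plane, $\nabla Dy(\xi,\xi')=-\mathrm{II}(\xi^\top,\xi'^\top)$, and $D_ty=\Delta y$.*
2. *We have $\langle Dy^j,Dy^l\rangle=\delta^{jl}+O(|y|^2)$. On $\partial\Omega$ we have $D_\nu y=O(|y|)$.*
3. *Near each point of $\Gamma$ there are coordinates $(s,y^1,y^2,t)$ with $g^{jl}=\delta^{jl}$ and $g^{j\alpha}=0$ on $\{y=0\}$. Near a point of $\partial\Gamma$ they can be chosen so that $\Omega=\{s^{N-2}\ge0\}$.*

We call such coordinates an *adapted chart*.

*Proof. Ad 1.* Use Fermi coordinates $(\tilde s,y)$ with a normal frame whose connection form vanishes at the given point. At that point the only non-zero Christoffel symbols with a normal upper index are $\Gamma^j_{\alpha\beta}=\mathrm{II}^j_{\alpha\beta}$. This gives the first two claims and $\Delta y=-\vec H$. Differentiating $y(X(\tilde s,t),t)=0$ in $t$ gives $D_ty=-(\partial_tX)^\perp$. Now use (MCF).

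*Ad 2.* By 1., the function $\langle Dy^j,Dy^l\rangle$ equals $\delta^{jl}$ on $\Gamma$ and its differential vanishes there. Moreover $D_\nu y=0$ on $\partial\Gamma$, since $\nu$ is tangent to $\Gamma_t$.

*Ad 3.* In the interior take $s=\tilde s$. At the boundary choose $\tilde s=(\tilde s',\tilde s^{N-2})$ with $\Sigma=\{\tilde s^{N-2}\ge0\}$. Then $\partial\Omega$ is a graph $\tilde s^{N-2}=\zeta(\tilde s',y,t)$, and $\zeta=O(|y|^2)$ by the angle condition. Set $s:=(\tilde s',\tilde s^{N-2}-\zeta)$. ∎

### 3.2 Inner and Contact Layer Terms

A family of smooth sections, indexed by small $\varepsilon>0$, is *negligible* on a set if it and all its derivatives are $O(\varepsilon^k)$ there for every $k$.

**Definition 3.2.**

1. The class $\mathcal I$ consists of the families that are negligible outside each neighbourhood of $\Gamma$ and that equal $V(x,t,\varepsilon,y/\varepsilon)$ in adapted charts, up to negligible terms. Here $V$ is smooth in $(x,t,\varepsilon)$ up to $\varepsilon=0$, with values in $\mathscr S(\mathbb R^2)$. The *symbol* $\sigma$ of such a family is the function $Y\mapsto V(x,t,0,Y)$ for $(x,t)\in\Gamma$.
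2. The class $\mathcal C$ is defined in the same way with $\partial\Gamma$ in place of $\Gamma$, with $V(x,t,\varepsilon,y/\varepsilon,b/\varepsilon)$, and with values in $\mathscr S(\mathbb R^2\times[0,\infty))$. Its symbols are functions of $(Y,H)$ for $(x,t)\in\partial\Gamma$.
3. The class $\mathcal I_\partial$ is the analogue of $\mathcal I$ for sections over $\partial\Omega\times[0,T]$.
4. In a chart, $\mathcal M$ is defined like $\mathcal I$, except that $V$ and its derivatives may grow polynomially in $Y$.

The symbol is the limit of the family along points with $y/\varepsilon\to Y$ (and $b/\varepsilon\to H$), so it is well defined. Every smooth family of Schwartz profiles is a symbol, by a partition of unity. We use the following rules.

- **(R1)** If a symbol vanishes, then the family lies in $\varepsilon\mathcal I$, $\varepsilon\mathcal C$ or $\varepsilon\mathcal I_\partial$, respectively. This is Taylor's formula in $(y,\varepsilon)$, or in $(y,s^{N-2},\varepsilon)$ for $\mathcal C$, together with $y=\varepsilon Y$ and $b=\varepsilon H$. Likewise, a smooth function of size $O(|y|^k)$ lies in $\varepsilon^k\mathcal M$, and its symbol at that order is a homogeneous polynomial of degree $k$ in $Y$.
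- **(R2)** All classes are preserved by products with $\mathcal M$, by $\varepsilon\partial_x$ and by $\varepsilon\partial_t$. On symbols, $\varepsilon d$ acts as $dy^j\partial_{Y^j}$, plus $db\,\partial_H$ in the case of $\mathcal C$.
- **(R3)** We have $\mathcal I\cdot\mathcal I\subset\mathcal I$ and $(\mathcal I+\mathcal C)\cdot\mathcal C\subset\mathcal C$. Restriction to $\partial\Omega$ maps $\mathcal I$ and $\mathcal C$ into $\mathcal I_\partial$.

Along $\Gamma$ we identify $L\oplus T^*\Omega$ with $\mathbb E:=\mathbb C\oplus\mathbb R^N$. For this we use $e^{\otimes n}$ and an orthonormal coframe that begins with $dy^1,dy^2$. Along $\partial\Gamma$ we take $db$ as its last member.

## 4 Model Problems

### 4.1 The Planar Vortex and its Linearization

Let $Y=re^{i\vartheta}\in\mathbb R^2$. The vortex of degree $n$ has the form $U=f(r)e^{in\vartheta}$, $\mathcal A=nq(r)\,d\vartheta$. We set

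$$P_j:=(\partial_j-i\mathcal A_j)U,\qquad P_{lj}:=(\partial_l-i\mathcal A_l)P_j,\qquad B:=nq'(r)/r .$$

For a pair of one-forms $\theta^1,\theta^2$ we write $\theta^1_\perp:=\theta^2$ and $\theta^2_\perp:=-\theta^1$. The stationary equations are

$$-P_{jj}=\tfrac\lambda2(1-|U|^2)U,\qquad -\partial_jB\,dY^j_\perp=\langle iU,P_j\rangle\,dY^j.\tag{4.1}$$

On $\mathbb E$-valued functions of $Y$ we consider

$$\mathbb L(\phi,a):=\big(-(\partial_j-i\mathcal A_j)(\partial_j-i\mathcal A_j)\phi,\ -\Delta_Ya\big)+\mathsf W(U,P_j\,dY^j)(\phi,a).$$

The translation modes are $Z_j:=(P_j,B\,dY^j_\perp)$. The operator $\mathbb L$ is the direct sum of an operator $\mathbb L_0$ acting on $(\phi,a_1,a_2)$ and of $N-2$ copies of $-\Delta_Y+f^2$.

**Theorem 4.1 (Plohr, Berger–Chen [4], Gustafson–Sigal [14]).**

1. *For all $\lambda>0$ and $n\in\mathbb N$, (4.1) has a smooth solution of the above form that minimizes the radial energy. The function $f$ is increasing, $f(r)\sim cr^n$ with $c>0$ as $r\to0$, and $1-f$, $1-q$ decay exponentially.*
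2. *We have $\mathbb L_0Z_j=0$. If $n=1$ or $\lambda<1$, then $\mathbb L_0\geq c>0$ on the $L^2$-orthogonal complement of $Z_1,Z_2$.*

The first part is [14, Theorem 2]. The second is [14, Theorem 1] in the gauge-fixed form in which it is proved there: $\mathbb L_0$ is the operator $\tilde L^{(n)}$ of [14, Section 3.3].

By the radial equations, the derivatives of $1-f$ and $1-q$ also decay exponentially. Hence $P_j$, $B$, $1-|U|^2$ and $1-q(|Y|)$ are Schwartz functions, while $U$ and $\mathcal A_j$ are bounded together with all derivatives.

Let $(\cdot,\cdot)$ denote the inner product of $L^2(\mathbb R^2)$. By rotational symmetry, $(Z_j,Z_l)=c_Z\delta_{jl}$ with $c_Z>0$. The operator $-\Delta_Y+f^2$ has essential spectrum $[1,\infty)$ and no eigenvalue $\le0$. Together with Gårding's inequality we obtain

$$(\mathbb LV,V)\ge c\|V\|_{H^1(\mathbb R^2)}^2\qquad\text{if }V\perp Z_1,Z_2.\tag{4.2}$$

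Let $\Theta(\phi,a):=((-1)^n\phi,-a)$. We call $V$ *even* if $V(-Y)=\Theta V(Y)$, and *odd* if $V(-Y)=-\Theta V(Y)$. The $Z_j$ are odd, so they are orthogonal to all even functions.

### 4.2 Linear Problems on $\mathbb R^2$ and on the Half-Space

We write $V=(V',V_N)$, where $V_N$ is the last component in $\mathbb E$.

**Lemma 4.2.**

1. *If $R\in\mathscr S(\mathbb R^2)$ and $R\perp Z_1,Z_2$, then $\mathbb LV=R$ has a unique solution $V\in\mathscr S$ with $V\perp Z_1,Z_2$.*
2. *Let $G\in\mathscr S(\mathbb R^2\times[0,\infty))$ and $S\in\mathscr S(\mathbb R^2)$, where $S$ has no last component. Assume*
$$\int_0^\infty(G(\cdot,H),Z_j)\,dH=(S,Z_j),\qquad j=1,2.\tag{4.3}$$
*Then there is a unique $V\in\mathscr S(\mathbb R^2\times[0,\infty))$ with*
$$(\mathbb L-\partial_H^2)V=G,\qquad \partial_HV'|_{H=0}=S,\qquad V_N|_{H=0}=0 .$$

*In both cases the solution operator is linear and continuous.*

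*Proof.* We prove 2. The proof of 1. is the same without the variable $H$.

Subtracting $H\eta(H)S$ from $V$ reduces the problem to $S=0$ and preserves (4.3). Write $G=G^j(H)Z_j+G^\perp$ with $G^\perp(\cdot,H)\perp Z_1,Z_2$. The first part is solved by

$$-Z_j\int_H^\infty\!\!\int_{H'}^\infty G^j(H'')\,dH''\,dH' .$$

This is a Schwartz function, and its $H$-derivative vanishes at $H=0$ by (4.3).

For $G^\perp$, let $\mathfrak a$ be the bilinear form of $\mathbb L-\partial_H^2$ on $\{V\in H^1:V_N|_{H=0}=0\}$. Let $\Pi$ be the projection onto $\operatorname{span}\{Z_1,Z_2\}$ for fixed $H$. By (4.2),

$$\mathfrak a(V,V)\ge c\|V\|_{H^1}^2-C\|\Pi V\|_{L^2}^2.\tag{4.4}$$

The Lax–Milgram theorem on $\ker\Pi$ gives a solution $V$. It is a weak solution for all test functions, because $\mathbb LZ_j=0$ and $Z_j$ has no last component. Regularity for the scalar Dirichlet and Neumann problems, applied to each component, shows that $V\in H^m$ for all $m$.

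For a bounded real Lipschitz weight $\rho$ we have

$$\mathfrak a(\rho V,\rho V)=\int\rho^2\langle G^\perp,V\rangle+|\nabla\rho|^2|V|^2 .$$

If $\rho=\min\{\langle H\rangle,K\}^m$, then $\Pi(\rho V)=0$. If $\rho=\min\{\langle Y\rangle,K\}^m$, then $\|\Pi(\rho V)\|_{L^2}\le C_m\|V\|_{L^2}$ uniformly in $K$, since the $Z_j$ are Schwartz functions. We insert this in (4.4), let $K\to\infty$ and use induction on $m$. It follows that $\langle H\rangle^mV$ and $\langle Y\rangle^mV$ lie in $L^2$ for all $m$. By interpolation $V\in\mathscr S$, and the same estimates give continuity.

Finally, a Schwartz solution for zero data satisfies $\mathfrak a(V,V)=0$. Since $\mathbb L\geq0$, this forces $\partial_HV=0$, and hence $V=0$. ∎

By continuity, the solutions depend smoothly on parameters. By uniqueness, they are covariant under changes of the frames in Section 3.2. Thus Lemma 4.2 can be applied to symbols over $\Gamma$ and $\partial\Gamma$.

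## 5 Asymptotic Expansion

### 5.1 Inner Expansion: The Lowest Order

Let $z$ be a section of $L_1$. In a unit frame $e$, let $i\omega$ be the space-time connection form of $D$. In the frame $e^{\otimes n}$ we define a field $w[z]$ by

$$u=U(z/\varepsilon),\qquad A+\Phi\,dt=(z/\varepsilon)^*\mathcal A-n\big(1-q(|z|/\varepsilon)\big)\,\omega.\tag{5.1}$$

Let $\mathbf d$ denote the space-time differential. Replacing $e$ by $e^{i\chi}e$ multiplies $u$ by $e^{-in\chi}$ and subtracts $n\,\mathbf d\chi$ from the potential. So $w[z]$ is globally defined. Fields of this type are the leading terms in [6, 3].

We use the notation

$$\theta^j:=Dz^j,\qquad\tau:=D_tz,\qquad\gamma^{jl}:=\langle\theta^j,\theta^l\rangle,\qquad\kappa:=\nabla_{\theta^2}\theta^1-\nabla_{\theta^1}\theta^2,$$

where $\kappa$ is formed with the tensor $\nabla Dz$. Let $\varrho$ be the spatial part of $\mathbf d\omega$, and let $\varrho':=\iota_{\partial_t}\mathbf d\omega+d^*\varrho$. All profiles below are evaluated at $z/\varepsilon$, and $q$ stands for $q(|Y|)$.

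**Lemma 5.1.** *We have*

$$\begin{aligned}\mathcal R(w[z])={}&\varepsilon(\tau-\Delta z)^j\,(P_j,B\theta^j_\perp)-(\gamma^{lj}-\delta^{lj})\,(P_{lj},\partial_lB\,\theta^j_\perp)\\&+\big(0,\ \varepsilon B\kappa-n\varepsilon^2\partial_lq\;\iota_{\theta^l}\varrho-n\varepsilon^3(1-q)\varrho'\big),\end{aligned}\tag{5.2}$$

$$\mathcal R_\partial(w[z])=(D_\nu z)^j\,(P_j,B\theta^j_\perp)-\big(0,\ n\varepsilon^2(1-q)\,\iota_\nu\varrho\big).\tag{5.3}$$

*Proof.* Let $\mathbf Dz:=\theta+\tau\,dt=\mathbf dz+i\omega z$. The identities $P_j\,(iY)^j=in(1-q)U$ and $B=nq'/r$ turn (5.1) into

$$\varepsilon(\nabla u+D_tu\,dt)=P_j\,\mathbf Dz^j,\qquad\varepsilon^2(F+dt\wedge E)=B\,\mathbf Dz^1\wedge\mathbf Dz^2-n\varepsilon^2(1-q)\,\mathbf d\omega.\tag{5.4}$$

This gives (5.3). For (5.2), fix a point and choose $e$ so that $\omega$ vanishes there. Then

$$\varepsilon^2\nabla^*\nabla u=-\gamma^{lj}P_{lj}-\varepsilon(\Delta z)^jP_j,\qquad d^*(\theta^1\wedge\theta^2)=-(\Delta z)^j\theta^j_\perp+\kappa .$$

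We also use $d^*(\varphi\,\varpi)=\varphi\,d^*\varpi-\iota_{\nabla\varphi}\varpi$ for functions $\varphi$ and two-forms $\varpi$, and $\iota_{\theta^l}(\theta^1\wedge\theta^2)=\gamma^{lj}\theta^j_\perp$. Inserting these formulas and subtracting (4.1) yields (5.2). ∎

**Corollary 5.2.** *We have $\mathcal R(w[y])\in\varepsilon^2\mathcal I$ and $\mathcal R_\partial(w[y])\in\varepsilon\mathcal I_\partial$. The symbols at these orders are even.*

*Proof.* For $z=y$, Lemma 3.1 gives $\tau-\Delta y=O(|y|)$, $\kappa=O(|y|)$, $\gamma-\delta=O(|y|^2)$ and $D_\nu y=O(|y|)$. By (R1), the symbols are sums of terms of the following kinds:

- a linear function of $Y$ times $Z_j$;
- a quadratic form in $Y$ times $(P_{lj},\partial_lB\,dY^j_\perp)$;
- a constant one-form times $Y^lB$ or $\partial_lq$.

Each of these is even. ∎

### 5.2 Variation of the Height Function

A *height function* is a smooth section $h$ of the normal bundle over $\Sigma\times[0,T]$. We regard it as a section of $L_1$ by extending it to $\tilde\Sigma$, pulling it back by $\pi$ and cutting it off away from $\Gamma$. On $\Sigma\times[0,T]$, the symbols $\nabla h$, $\partial_th$ and $\Delta_\Gamma h$ refer to the normal connection and the metric of $\Gamma_t$.

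**Lemma 5.3.** *Let $k\ge2$, let $z=y-\sum_{m=2}^{k-1}\varepsilon^mh_m$ with height functions $h_m$, and let $v\in\varepsilon^2\mathcal I+\varepsilon\mathcal C$. For a height function $h$ set $z':=z-\varepsilon^kh$. Then*

$$\mathcal R(w[z']\oplus v)-\mathcal R(w[z]\oplus v)=\varepsilon^{k+1}\dot R+\varepsilon^k\dot G,$$

$$\mathcal R_\partial(w[z']\oplus v)-\mathcal R_\partial(w[z]\oplus v)=\varepsilon^k\dot S,$$

*where $\dot R\in\mathcal I$, $\dot G\in\mathcal C$, $\dot S\in\mathcal I_\partial$ and*

$$\sigma(\dot R)=-(\partial_th-\Delta_\Gamma h)^jZ_j+\ell_1(h,\nabla h),\qquad\sigma(\dot G)=\ell_2(h),\qquad\sigma(\dot S)=-(\nabla_\nu h)^jZ_j+\ell_3(h).$$

*Here the $\ell_i$ are pointwise linear maps with values in Schwartz spaces. They are smooth on $\Gamma$ or $\partial\Gamma$, respectively, and do not depend on $h$.*

*Proof.* First let $v=0$. Each term in (5.2) is the product of a Schwartz profile, possibly a factor $\theta^j_\perp$, and one of the coefficients

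$$\varepsilon(\tau-\Delta z),\qquad\gamma-\delta,\qquad\varepsilon\kappa,\qquad\varepsilon^2\iota_{\theta^l}\varrho,\qquad\varepsilon^3\varrho' .$$

By Lemma 3.1 and $z-y=O(\varepsilon^2)$, these coefficients lie in $\varepsilon^2\mathcal M$.

Passing from $z$ to $z'$ shifts the argument of the profiles by $-\varepsilon^{k-1}h$. This contributes a term of order $\varepsilon^{k+1}$ whose symbol is linear in $h$. The changes of $\theta^j_\perp$ and of the last two coefficients contribute to $\varepsilon^{k+2}\mathcal I$.

For the first three coefficients we use that, near $\Gamma$,

$$Dh=(\nabla_\alpha h)\circ\pi\;d\tilde s^\alpha,\qquad\langle d\tilde s^\alpha,Dy^j\rangle=O(|y|).\tag{5.5}$$

- The first coefficient changes by $-\varepsilon^{k+1}(D_th-\Delta h)$. On $\Gamma$, $D_th-\Delta h$ equals $\partial_th-\Delta_\Gamma h$ plus terms linear in $(h,\nabla h)$.
- The second changes by $-\varepsilon^k(\langle Dh^j,Dy^l\rangle+\langle Dh^l,Dy^j\rangle)+O(\varepsilon^{k+2})$. By (5.5) this lies in $\varepsilon^{k+1}\mathcal M$, with a symbol linear in $\nabla h$.
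- The third changes by $\varepsilon^{k+1}$ times an expression linear in $h$, up to higher orders. Second derivatives of $h$ enter only through $\nabla_{Dy^j}Dh$. By (5.5) their coefficients vanish on $\Gamma$.

Products of two of these changes have order at least $2k\ge k+2$. This proves the claim for $\mathcal R$.

In (5.3) the coefficient $D_\nu z\in\varepsilon\mathcal M$ changes by $-\varepsilon^kD_\nu h$, and $D_\nu h=\nabla_\nu h$ on $\partial\Gamma$. The shift of the profiles contributes a term of order $\varepsilon^k$ that is linear in $h$. All other changes have higher order.

Now we include $v$. In a chart, the terms added in (2.1) and (2.2) are polynomials in $u$, $\varepsilon A$, $\varepsilon^2\Phi$, $v$ and their scaled derivatives. Every monomial contains a factor coming from $v$. By (5.1), the quantities $u$, $\varepsilon A$, $\varepsilon^2\Phi$ lie in $\mathcal M$ and change by elements of $\varepsilon^{k-1}\mathcal M$, whose symbols are linear in $h$ and contain no derivatives of $h$. By (R2) the same holds for their scaled derivatives.

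Since $v\in\varepsilon^2\mathcal I+\varepsilon\mathcal C$, the resulting changes lie in $\varepsilon^{k+1}\mathcal I+\varepsilon^k\mathcal C$ in the interior and in $\varepsilon^k\mathcal I_\partial$ on the boundary. Their symbols are linear in $h$, and we include them in the $\ell_i$. ∎

### 5.3 Contact Point Expansion and Induction

**Lemma 5.4.** *For every $k\ge1$ there are $z_k=y-\sum_{m=2}^{k-1}\varepsilon^mh_m$ and $v_k\in\varepsilon^2\mathcal I+\varepsilon\mathcal C$ such that*

$$\mathcal R(w[z_k]\oplus v_k)\in\varepsilon^{k+1}\mathcal I+\varepsilon^k\mathcal C,\qquad\mathcal R_\partial(w[z_k]\oplus v_k)\in\varepsilon^k\mathcal I_\partial.\tag{5.6}$$

*Proof.* For $k=1$ take $z_1=y$ and $v_1=0$, and use Corollary 5.2. Now assume (5.6), and denote the symbols of the three terms by $R$, $G$ and $S$. We make the ansatz

$$z_{k+1}=z_k-\varepsilon^kh,\qquad v_{k+1}=v_k+\varepsilon^{k+1}v^I+\varepsilon^kv^C,$$

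where $v^I\in\mathcal I$ and $v^C\in\mathcal C$ have symbols $V^I$ and $V^C$, and $V^C_N|_{H=0}=0$. For $k=1$ we take $h=0$.

We first compute the effect of $v^I$ and $v^C$. The symbols of $u$, $\varepsilon A$ and $\varepsilon\nabla u$ for $w=w[z_{k+1}]$ are $U$, $\mathcal A_j\,dy^j$ and $P_j\,dy^j$. Along $\partial\Gamma$ the forms $dy^1,dy^2,db$ are orthonormal. Hence $\varepsilon^2D_t+\mathcal L_w$ acts on symbols as $\mathbb L$ in the class $\mathcal I$, and as $\mathbb L-\partial_H^2$ in the class $\mathcal C$. By (R3), the term $\mathcal N_w$ changes by an element of $\varepsilon^{k+2}\mathcal I+\varepsilon^{k+1}\mathcal C$.

In (2.2) we use $\nu=-\nabla b$ and $V^C_N|_{H=0}=0$. The boundary residual then changes by an element of $\varepsilon^k\mathcal I_\partial$ with symbol $-\partial_H(V^C)'|_{H=0}$.

By Lemma 5.3 and (R1), statement (5.6) therefore holds for $k+1$ if

$$\mathbb LV^I=(\partial_th-\Delta_\Gamma h)^jZ_j-\ell_1(h,\nabla h)-R\qquad\text{over }\Gamma,\tag{5.7}$$

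and if, over $\partial\Gamma$,

$$(\mathbb L-\partial_H^2)V^C=-G-\ell_2(h),\qquad\partial_H(V^C)'|_{H=0}=S+\ell_3(h)-(\nabla_\nu h)^jZ_j.\tag{5.8}$$

By Lemma 4.2 these problems are solvable provided that

$$c_Z(\partial_th-\Delta_\Gamma h)^j=\big(R+\ell_1(h,\nabla h),Z_j\big)\qquad\text{on }\Sigma\times[0,T],\tag{5.9}$$

$$c_Z(\nabla_\nu h)^j=\big(S+\ell_3(h),Z_j\big)+\int_0^\infty\big(G+\ell_2(h),Z_j\big)\,dH\qquad\text{on }\partial\Sigma\times[0,T].\tag{5.10}$$

For $k=1$ we have $G=0$, and $R$ and $S$ are even by Corollary 5.2. So $h=0$ satisfies both conditions.

For $k\ge2$, (5.9)–(5.10) is a linear parabolic system with smooth coefficients, scalar principal part and a Robin boundary condition. We avoid compatibility conditions by an extension in time, as in [1, 19]. Extend the metric, the coefficients and the data smoothly to $t\in[-1,T]$, so that the data vanish near $t=-1$. Then the solution with $h|_{t=-1}=0$ exists and is smooth, see [17, Chapter VII]. Its restriction to $[0,T]$ is the required $h_k$. ∎

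### 5.4 The Approximate Solution

**Lemma 5.5.** *For every $k\ge3$ there is $v^A\in\varepsilon^2\mathcal I+\varepsilon\mathcal C$ such that $w^A:=w[z_k]\oplus v^A$ satisfies*

$$\mathcal R_\partial(w^A)=0,\qquad|\mathcal R(w^A)|\le C\varepsilon^k .$$

*Proof.* Extend $\mathcal R_\partial(w[z_k]\oplus v_k)$ to an element $\tilde S\in\varepsilon^k\mathcal I$, and set

$$v^A:=v_k+\frac b\varepsilon\,\eta\Big(\frac b\varepsilon\Big)\tilde S .$$

The added term lies in $\varepsilon^k\mathcal C$ and vanishes on $\partial\Omega$. On $\partial\Omega$ the one-form component of $\tilde S$ annihilates $\nu$. Hence, by (2.2), the boundary residual changes by exactly $-\tilde S|_{\partial\Omega}$. By (2.1), the interior residual changes by an element of $\varepsilon^k\mathcal C$. ∎

From now on $k:=M+2+\lceil N/2\rceil$, and $w^A=w^A_\varepsilon$ is the field from Lemma 5.5.

## 6 Spectral Estimate

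In this section $\nabla$ is the connection of $w^A$ at a fixed time, and $\mathsf W^A:=\mathsf W(u^A,\varepsilon\nabla u^A)$.

**Theorem 6.1 (Spectral Estimate).** *For small $\varepsilon$, all $t\in[0,T]$ and all $v=(\phi,a)\in H^1$ with $a(\nu)=0$,*

$$Q(v):=\int_\Omega|\nabla\phi|^2+|da|^2+|d^*a|^2+\frac1{\varepsilon^2}\langle\mathsf W^Av,v\rangle\ \ge\ \frac{\varepsilon^2}2\|\nabla v\|^2-C\|v\|^2 .$$

The main step is a local estimate for the form

$$\mathsf B(v):=\int_\Omega|\nabla v|^2+\varepsilon^{-2}\langle\mathsf W^Av,v\rangle .$$

It requires no boundary condition.

**Lemma 6.2.** *Every point of $\Gamma$ has a neighbourhood, contained in an adapted chart, such that for small $\varepsilon$ and all $v\in H^1$ supported in it,*

$$\mathsf B(v)\ge c\|\partial_sv\|^2-C\|v\|^2 .$$

*Here $v$ is regarded as an $\mathbb E$-valued function by means of $e^{\otimes n}$ and a smooth orthonormal coframe that extends the one in Section 3.2.*

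*Proof.* Let $v$ be supported in $\{|y|<\delta\}$, where $\delta$ is chosen below and $\varepsilon\le\delta$. We substitute $y=\varepsilon Y$ and extend $v$ by zero to all $Y\in\mathbb R^2$. Within this proof, norms refer to $dY\,ds$. The Jacobian $\varepsilon^2$ is common to all terms, and we omit it.

*The Coefficients.* Let $J$ be the volume density. In the chosen frames,

$$\varepsilon\nabla_j=\partial_{Y^j}+\Lambda_j,\qquad\varepsilon\nabla_\alpha=\varepsilon\partial_{s^\alpha}+\Lambda_\alpha .$$

The block-diagonal matrices $\Lambda$ act on $\phi$ as $-i\varepsilon A^A$, and on $a$ as $\varepsilon$ times the Levi-Civita connection matrix. With $\mathbf v:=(v,\partial_Yv)$ we obtain

$$\mathsf B(v)=\iint\varepsilon^{-2}\,\mathsf b_1(\mathbf v,\mathbf v)+\varepsilon^{-1}\,\mathsf b_2(\mathbf v,\partial_sv)+\mathsf b_3(\partial_sv,\partial_sv)\ dY\,ds.\tag{6.1}$$

Writing $K_jv:=\partial_{Y^j}v+\Lambda_jv$, the coefficient forms are

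$$\begin{aligned}\mathsf b_1&=J\big[g^{jl}\langle K_jv,K_lv\rangle+2g^{j\alpha}\langle K_jv,\Lambda_\alpha v\rangle+g^{\alpha\beta}\langle\Lambda_\alpha v,\Lambda_\beta v\rangle+\langle\mathsf W^Av,v\rangle\big],\\ \mathsf b_2&=2J\,\langle g^{j\alpha}K_jv+g^{\alpha\beta}\Lambda_\beta v,\ \partial_\alpha v\rangle,\\ \mathsf b_3&=J\,g^{\alpha\beta}\langle\partial_\alpha v,\partial_\beta v\rangle .\end{aligned}$$

We compare them with model forms. Let $\mathsf b_1^0$ be $J|_{y=0}$ times the density of the quadratic form of $\mathbb L$, let $\mathsf b_2^0:=0$, and let $\mathsf b_3^0:=\mathsf b_3|_{y=0}$. By Lemma 3.1, (5.1), (5.4) and Lemma 5.5, we have $|\mathsf b_i-\mathsf b_i^0|\le C(\varepsilon+|y|)$.

Since $v$ is supported in $\{|y|<\delta\}$, we may replace $\mathsf b_i$ in (6.1) by $\mathsf b_i^0+\mathsf r_i$, where $\mathsf r_i:=\eta(y/\delta)(\mathsf b_i-\mathsf b_i^0)$. These forms are defined for all $Y$, and

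$$|\mathsf r_i|\le C_*\min\{\delta,\varepsilon\langle Y\rangle\},\tag{6.2}$$

where $C_*$ does not depend on $\delta$.

*The Parity Argument.* We claim that for $\xi\in\mathbb R^2$, $V=\xi^jZ_j$ and $\mathbf V=(V,\partial_YV)$,

$$\Big|\int_{\mathbb R^2}\mathsf r_1(\mathbf V,\mathbf V)\,dY\Big|\le C\big(\varepsilon^2+\varepsilon\langle s^{N-2}/\varepsilon\rangle^{-2}\big)|\xi|^2.\tag{6.3}$$

The second term in the bracket is absent in interior charts.

Let $\hat{\mathsf b}_1$ be the form $\mathsf b_1$ built from $w[y-\varepsilon^2h_2]$ in place of $w^A$. We have $z_k=y-\varepsilon^2h_2+O(\varepsilon^3)$ and $v^A\in\varepsilon^2\mathcal I+\varepsilon\mathcal C$. Therefore

$$|\mathsf b_1-\hat{\mathsf b}_1|\le C\big(\varepsilon^2+\varepsilon\langle b/\varepsilon\rangle^{-2}\big).$$

In boundary charts $b$ is comparable to $s^{N-2}$. So it remains to show that

$$I(\varepsilon):=\int_{\mathbb R^2}\eta(\varepsilon Y/\delta)\,(\hat{\mathsf b}_1-\mathsf b_1^0)(\mathbf V,\mathbf V)\,dY=O(\varepsilon^2)|\xi|^2 .$$

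By (5.1) and (5.4), $I$ is defined and smooth for $\varepsilon$ of either sign near zero, and $I(0)=0$. Consider the substitution $(Y,\varepsilon)\mapsto(-Y,-\varepsilon)$. It fixes $y$, and hence $J$, $g$ and the cutoff. It reverses the argument $Y-\varepsilon h_2$ of the profiles. Thus it acts as

$$\Lambda\mapsto-\Lambda,\qquad u\mapsto(-1)^nu,\qquad\varepsilon\nabla u\mapsto-(-1)^n\varepsilon\nabla u,\qquad\mathsf W\mapsto\Theta\mathsf W\Theta .$$

Since $V$ is odd and $\Theta$ commutes with $\Lambda$, it also acts as

$$V\mapsto-\Theta V,\qquad K_jV\mapsto\Theta K_jV,\qquad\Lambda_\alpha V\mapsto\Theta\Lambda_\alpha V .$$

The integrand of $I$ is therefore invariant. Hence $I$ is even in $\varepsilon$, and (6.3) follows.

*The Splitting.* Write $v=\xi^j(s)Z_j(Y)+v^\perp$, where $v^\perp(s,\cdot)\perp Z_1,Z_2$ for almost all $s$. Set

$$\mathsf n^2:=\varepsilon^{-2}\|\mathbf v^\perp\|^2+\|\partial_sv^\perp\|^2 .$$

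We have $\mathbb LZ_j=0$ and $\partial_sv^\perp\perp Z_j$, so the model forms contain no mixed terms. By (4.2), their contribution to (6.1) is at least $c_1(\|\partial_s\xi\|^2+\mathsf n^2)$, with $c_1>0$ independent of $\delta$.

*Analysis of the Bilinear Form.* The contributions of the $\mathsf r_i$ are of three kinds.

1. The terms containing only $v^\perp$ are bounded by $3C_*\delta\,\mathsf n^2$, by (6.2). We fix $\delta$ so small that this is at most $c_1\mathsf n^2/4$.
2. The mixed terms are bounded by $C(\|\xi\|+\varepsilon\|\partial_s\xi\|)\,\mathsf n$. Here we use $|\mathsf r_i|\le C\varepsilon\langle Y\rangle$ and the decay of the $Z_j$.
3. Among the terms containing only $\xi$, those from $\mathsf r_2$ and $\mathsf r_3$ are bounded by $C\|\xi\|\|\partial_s\xi\|+C\varepsilon\|\partial_s\xi\|^2$. By (6.3), the term from $\mathsf r_1$ is bounded by
$$C\|\xi\|^2+C\sup_{s^{N-2}}\int|\xi|^2\,ds'\le C\|\xi\|^2+C\|\xi\|\|\partial_s\xi\|,$$
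where $s=(s',s^{N-2})$.

For small $\varepsilon$, Young's inequality now gives

$$\mathsf B(v)\ge\frac{c_1}2\big(\|\partial_s\xi\|^2+\mathsf n^2\big)-C\|\xi\|^2 .$$

Finally, $\|\xi\|\le C\|v\|$ and $\|\partial_sv\|^2\le C(\|\partial_s\xi\|^2+\mathsf n^2)$. ∎

*Proof of Theorem 6.1.* For $a(\nu)=0$, the integrated Bochner formula shows that $\int|da|^2+|d^*a|^2$ and $\int|\nabla a|^2$ differ only by the integral of $\mathrm{Ric}(a,a)$ and a boundary integral of the second fundamental form of $\partial\Omega$ applied to $a$. Hence

$$Q(v)\ge\tilde{\mathsf B}(v)-C\|v\|^2,\qquad\tilde{\mathsf B}(v):=\mathsf B(v)-C_0\|v\|^2_{L^2(\partial\Omega)},\tag{6.4}$$

with a fixed constant $C_0$. We show that $\tilde{\mathsf B}(v)\ge-C\|v\|^2$.

If $v$ is supported in a neighbourhood as in Lemma 6.2, then integration in $s^{N-2}$ gives $\|v\|_{L^2(\partial\Omega)}^2\le C\|v\|\|\partial_sv\|$. So the claim follows from the lemma.

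If $v$ is supported at a fixed distance from $\Gamma$, then $1-|u^A|^2$ and $\varepsilon\nabla u^A$ are negligible on its support. Thus $\mathsf W^A\ge0$ there for small $\varepsilon$. The claim follows from

$$\|v\|_{L^2(\partial\Omega)}^2\le C\|v\|\big(\|v\|+\|\nabla v\|\big),\tag{6.5}$$

which is the trace inequality for $|v|$.

For general $v$, choose finitely many smooth functions $\chi_i$ on $\Omega\times[0,T]$ with $\sum\chi_i^2=1$, each supported in a set of one of these two kinds. Then

$$\tilde{\mathsf B}(v)=\sum_i\tilde{\mathsf B}(\chi_iv)-\sum_i\big\||d\chi_i|\,v\big\|^2\geq-C\|v\|^2 .$$

This proves $Q(v)\ge-C\|v\|^2$. Since $\mathsf W^A$ is bounded, (6.4) and (6.5) also give

$$Q(v)\ge\tfrac12\|\nabla v\|^2-C\varepsilon^{-2}\|v\|^2 .$$

Adding the last two estimates with weights $1-\varepsilon^2$ and $\varepsilon^2$ completes the proof. ∎

## 7 Difference Estimate and Proof of the Convergence Theorem

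### 7.1 Difference Estimate

We seek a solution of the form $w^A\oplus v$ with $a(\nu)=0$. By Lemmas 2.1 and 5.5, equations (GL1)–(GL3) become

$$\begin{aligned}&\varepsilon^2D_tv+\mathcal L_{w^A}v=-\mathcal R(w^A)-\mathcal N_{w^A}(v)&&\text{in }\Omega,\\&a(\nu)=0,\quad\iota_\nu da=0,\quad\nabla_\nu\phi=0&&\text{on }\partial\Omega.\end{aligned}\tag{7.1}$$

The principal part is the heat operator in each component. In boundary normal coordinates, the boundary conditions read $a_N=0$, $\partial_Na_m=0$ for $m<N$, and $\partial_N\phi=iA^A_N\phi$. So the linear $W^{2,1}_p$-theory applies, see [17, 12]. We fix $p>N+2$.

The nonlinearity is locally Lipschitz from $C^1$ to $C^0$. Hence a contraction argument gives a local solution in $W_p^{2,1}$ for initial data as in Theorem 1.2, and this solution is smooth for $t>0$. Since $\mathcal N_{w^A}$ is affine in $\nabla v$, the linear estimates continue the solution as long as $v$ stays bounded.

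**Theorem 7.1 (Difference Estimate).** *There is $C_1>0$ with the following property for small $\varepsilon$. If $v\in W^{2,1}_p$ solves (7.1) on $[0,t_1]\subset[0,T]$ with $v(0)=v_0$ and $|v|\le\varepsilon^2$, then*

$$\sup_{t\le t_1}\Big(\|v(t)\|_{1,\varepsilon}+\varepsilon^{-N/2}\|v(t)\|\Big)\le C_1(\mathsf d+\varepsilon^M).$$

*Proof.* We test (7.1) with $\varepsilon^{-2}v$. The boundary terms vanish. Moreover,

$$|\mathcal N_{w^A}(v)|\le C|v|\big(|v|+\varepsilon|\nabla v|\big)\le C\varepsilon^2\big(|v|+\varepsilon|\nabla v|\big).$$

Together with Lemma 5.5 this gives

$$\frac12\frac d{dt}\|v\|^2+Q(v)\le C\varepsilon^{k-2}\|v\|+C\|v\|^2+C\varepsilon\|v\|\|\nabla v\| .$$

By Theorem 6.1 and Young's inequality, $\frac d{dt}\|v\|^2\le C\|v\|^2+C\varepsilon^{2k-4}$. Gronwall's inequality yields

$$\sup_{t\le t_1}\|v(t)\|\le C\big(\|v_0\|+\varepsilon^{k-2}\big).\tag{7.2}$$

Next we rescale $(x,t)$ by $(\varepsilon,\varepsilon^2)$ around an arbitrary point, using a fixed finite atlas and the frames $e^{\otimes n}$. The quantities $u^A$, $\varepsilon A^A$, $\varepsilon^2\Phi^A$ and their scaled derivatives are bounded, and $|v|\le1$. Therefore (7.1), including the term $\mathcal N_{w^A}(v)$, can be read as a linear system for $v$ with right-hand side $-\mathcal R(w^A)$. Its coefficients are bounded uniformly in $\varepsilon$, and so are the derivatives of its principal and boundary coefficients.

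The local $W_p^{2,1}$-estimates on nested cylinders of unit size and the Sobolev embedding give

$$\sup_{t\le t_1}\|v(t)\|_{1,\varepsilon}\le C\Big(\varepsilon^{-N/2}\sup_{t\le t_1}\|v(t)\|+\varepsilon^k+\|v_0\|_{2,\varepsilon}\Big).$$

Since $k-2-N/2\ge M$, the claim follows from (7.2). ∎

### 7.2 Proof of Theorem 1.2

*Ad 1.* By (1.1) and (2.2), $v_0$ satisfies the boundary conditions in (7.1). We may assume $C_1\ge1$. Choose $c:=1/(4C_1)$ and $\varepsilon_0$ so small that $C_1\varepsilon_0^{M-2}\le1/4$.

As long as $|v|\le\varepsilon^2$, Theorem 7.1 gives $\|v\|_{1,\varepsilon}\le\varepsilon^2/2$. By continuity the solution exists on $[0,T]$ and satisfies (1.2). Then $w^A\oplus v$ solves (GL1)–(GL3).

Now let $(u',A',\Phi')$ be a solution with the same initial value that is smooth up to $t=0$. Consider

$$\partial_t\chi+d^*d\chi=\Phi^A-\Phi'-d^*(A'-A^A)-\varepsilon^{-2}\langle iu^A,e^{i\chi}u'\rangle,$$

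$$\partial_\nu\chi=(A^A-A')(\nu),\qquad\chi|_{t=0}=0 .$$

The nonlinearity is smooth and bounded, and the compatibility condition holds because $a_0(\nu)=0$. So there is a solution on $[0,T]$ that is $C^2$ in space up to $t=0$ and smooth for $t>0$.

By construction, $(e^{i\chi}u',A'+d\chi,\Phi'+\partial_t\chi)=w^A\oplus v'$, where $v'$ solves (7.1) with $v'(0)=v_0$. Both $v$ and $v'$ are bounded in $C^1(\Omega)$. An $L^2$-Gronwall estimate for their difference, at fixed $\varepsilon$, gives $v'=v$.

*Ad 2.* We have $\|v\|_{1,\varepsilon}\le\varepsilon^2$, $z_k-y=O(\varepsilon^2)$ and $v^A=O(\varepsilon)$. Hence, in the frames $e^{\otimes n}$,

$$|u-U(y/\varepsilon)|\le C\varepsilon.\tag{7.3}$$

By Lemma 3.1, $\operatorname{dist}(\cdot,\Gamma_t)=|y|+O(|y|^2)$ near $\Gamma$. Since $f'$ decays exponentially, (7.3) gives the estimate for $|u|$.

We have $f(r)\ge c\min\{r^n,1\}$. So, for a suitable constant $C'$, (7.3) implies $|u-U(y/\varepsilon)|<|U(y/\varepsilon)|$ wherever $|y|\ge C'\varepsilon^{1+1/n}$. Thus $u$ has no zeros in that region. On each circle $\{s=\mathrm{const},\ |y|=C'\varepsilon^{1+1/n}\}$ in an adapted chart, $u$ has winding number $n$, so it vanishes somewhere in the enclosed disc. This proves the bound on the Hausdorff distance.

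Let $e_*$ be the energy density of the planar vortex. By (5.4), the quantities $\varepsilon\nabla u^A$, $\varepsilon^2F^A$ and $1-|u^A|^2$ lie in $\mathcal I+\varepsilon\mathcal C$. By (R1), both

$$\varepsilon^2e_\varepsilon(w^A)-e_*(y/\varepsilon)\qquad\text{and}\qquad\varepsilon^2F^A-B(y/\varepsilon)\,Dy^1\wedge Dy^2$$

lie in $\varepsilon\mathcal I+\varepsilon\mathcal C$. Hence they have $L^1$-norm $O(\varepsilon^3)$. We integrate the leading terms in adapted charts and use $\int e_*=\mathsf e$ and $\int B=2\pi n$. This gives (1.3) for $w^A$.

Passing from $w^A$ to $w^A\oplus v$ changes $\varepsilon\nabla u$, $\varepsilon^2F$ and $1-|u|^2$ by $O(\varepsilon^2)$ pointwise. For $w^A$ these quantities have $L^1$-norm $O(\varepsilon^2)$. So $e_\varepsilon$ changes by $O(\varepsilon^2)$ in $L^1(\Omega)$. Finally, $F-F^A=\varepsilon^{-1}da$, and Stokes' theorem gives

$$\Big|\varepsilon^{-1}\int_\Omega da\wedge\psi\Big|\le C\varepsilon^{-1}\sup|a|\;\|\psi\|_{C^1}\le C\varepsilon\|\psi\|_{C^1}.$$

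This proves (1.3). ∎
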